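\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Stretch Statistics of Uniform Spanning Trees\\ in Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The uniform spanning tree is the simplest random tree with which to approximate a graph. A basic measure of its quality is the stretch $\sigma$, the tree distance between the endpoints of a random edge of the graph. On the complete graph with $n$ vertices $\sigma$ is of order $\sqrt n$. We prove that no graph is worse by more than a constant factor: $\ex\sigma^2\le 32n$ for every connected graph, multigraph or weighted network on $n$ vertices. The expected average stretch is therefore always $O(\sqrt n)$. To our knowledge, the best general bound available was the trivial $O(n)$. We also determine the worst-case order of every moment of $\sigma$, and obtain the tail bound $\prob(\sigma\ge k)\le 12n/k^2$, whose order is optimal at all scales between $\sqrt n$ and $n$. The proof combines a ratio of Laplacian determinants with the entropy of a stationary random cycle.
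\end{abstract}

\section{Introduction}

Uniform spanning trees are easy to sample \cite{Wilson} and have a rich exact theory \cite{LP}. They have been used for routing and sparsification \cite{GRV}, and as a source of random cycle bases \cite{HS}. When a tree stands in for a graph, each edge is replaced by the tree path between its endpoints, and the length of this path is called the stretch of the edge \cite{AKPW}. The total stretch controls the length of the fundamental cycles and the size of the fundamental cuts. It also equals the trace of the graph Laplacian preconditioned by the tree \cite{SW}.

With carefully designed trees the average stretch can be made polylogarithmic in the number $n$ of vertices \cite{EEST,AN}. The uniform tree cannot match this, since on the complete graph its stretch is of order $\sqrt n$ \cite{MM}. The question is how much worse it can be on other graphs. Wagner \cite{Wagner} asked how large the ratio of the expected tree distance to the graph distance can be. Here we consider the average of this ratio over the edges, which is the form needed in the applications above.

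Tree paths are loop-erased random walks \cite{Pemantle}, and much is known about their length when the graph has a prescribed geometry. On $\mathbb Z^2$ and $\mathbb Z^3$, Lawler bounded the growth exponent from above by using the third moment of an escape probability \cite{Lawler}. The exponent was later computed in two dimensions \cite{Kenyon} and shown to exist in three \cite{Shiraishi}. Behavior like that of the complete graph has been established under expansion or high-dimensionality assumptions \cite{CHL,MNS,Hutchcroft}. These arguments depend on random walk estimates that an arbitrary graph need not satisfy.

Less is known without such assumptions. The mean cycle length of a random spanning unicycle \cite{LevineP} and the mean boundary of a random two-component forest \cite{KKW} are ratios of partition functions. The expected stretch, however, corresponds to the \emph{second} moments of these quantities. A recent inequality of Cai \cite{Cai} holds on general graphs, but it leads to lower bounds on path lengths. One may also view the uniform tree as volume sampling of the $m$ columns of the incidence matrix. This bounds the expected total stretch by $(n-1)(m-n+2)$ \cite{AB}, a value that is attained by vectors in general position. For $m\ge 2n$ it gives no more than the trivial order $n$ per edge. We are not aware of any earlier $o(n)$ bound valid for all graphs.

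In this paper we show that the worst-case order is $\sqrt n$. We use no random walk estimates. Instead, we compare the probability that a given path lies in the tree with the same probability after one or both of its endpoints are removed. The comparison is an exact ratio of determinants, and it measures how easily the path closes up into a cycle. Averaging its logarithm along a random fundamental cycle gives a discrete form of the inequality $u''\ge e^{2u}$. A solution can survive on a long interval only if $e^u$ is small in the middle. Hence long cycles require many long tree paths, whereas a tree contains only $n^2$ paths.

{\em Outline:} Section \ref{sec:model} fixes the model and the notation. Section \ref{sec:results} states the determinant inequality and the resulting tail and moment bounds. Section \ref{sec:examples} compares them with three solvable families of graphs, and Section \ref{sec:conclusion} concludes. Lemma \ref{lem:ratio} and Propositions \ref{prop:local}, \ref{prop:moment} and \ref{prop:necklace} are proved in Appendices \ref{app:ratio}, \ref{app:local}, \ref{app:moment} and \ref{app:necklace}.

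\section{Network Model}
\label{sec:model}

A network consists of a set $V$ of $n\ge2$ vertices and conductances $c(x,y)=c(y,x)\ge0$, with $c(x,x)=0$. The pairs of positive conductance are the edges, and we assume that they form a connected graph. We write
\begin{equation}
c(x)=\sum_y c(x,y),\qquad 2m=\sum_x c(x).
\end{equation}
The random spanning tree $T$ has probability proportional to the product of the conductances of its edges. If $c(x,y)$ is the number of edges between $x$ and $y$ in a graph or multigraph, then $T$ is the uniform spanning tree and $m$ is the number of edges.

\subsection{Stretch of a Random Edge}

Let $T[x,y]$ be the path from $x$ to $y$ in $T$, and let $d_T(x,y)$ be its number of edges. Independently of $T$, pick an edge $\{x,y\}$ with probability $c(x,y)/m$, and set $\sigma=d_T(x,y)$. Thus
\begin{equation}\label{eq:sigma}
\prob(\sigma\ge k)=\frac1{2m}\sum_{x,y}c(x,y)\,\prob\big(d_T(x,y)\ge k\big),
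\end{equation}
where sums over $x,y$ always run over ordered pairs. For a graph, $\ex\sigma$ is the expected average stretch of $T$.

We will compare (\ref{eq:sigma}) with
\begin{equation}\label{eq:N}
N_j=\frac1{2m}\sum_{x,y}\sqrt{c(x)c(y)}\;\prob\big(d_T(x,y)=j\big).
\end{equation}
On a regular graph, $N_j$ is the mean number of vertices at tree distance $j$ from a uniform vertex. In general $N_0=1$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Nsum}
\sum_{j\ge0}N_j=\frac1{2m}\Big(\sum_x\sqrt{c(x)}\Big)^2\le n.
\end{equation}

\subsection{Paths and Their Closing Weights}

A path of length $j\ge0$ is a sequence $\eta=(x_0,\dots,x_j)$ of distinct vertices such that $w(\eta)=\prod_{i=1}^j c(x_{i-1},x_i)$ is positive. Let $p(\eta)$ be the probability that all its edges lie in $T$.

The Laplacian $\Delta$ has diagonal entries $c(x)$ and off-diagonal entries $-c(x,y)$. For nonempty $A\subseteq V$, its principal submatrix indexed by $V\setminus A$ is positive definite. We call its determinant $D(A)$, with $D(V)=1$. By the matrix-tree theorem, $D(A)$ is the total weight of the spanning forests in which every component contains exactly one vertex of $A$. In particular, $\tau=D(\{x\})$ is the total weight of the spanning trees. Deleting the edges of $\eta$ maps the trees containing $\eta$ bijectively onto such forests, so
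\begin{equation}\label{eq:p}
p(\eta)=\frac{w(\eta)\,D(\{x_0,\dots,x_j\})}{\tau}>0.
\end{equation}

We define the closing weight of $\eta$, and its normalized version, by
\begin{equation}\label{eq:kappa}
\kappa(\eta)=\sum_y c(x_0,y)\,\prob\big(T[x_0,y]\text{ begins with }\eta\big),
\qquad
h(\eta)=\frac{\kappa(\eta)}{p(\eta)\sqrt{c(x_0)c(x_j)}}.
\end{equation}

\section{Results}
\label{sec:results}

Everything below rests on the following fact: a path that closes easily is correspondingly less likely to lie in the tree.

\begin{lemma}[Determinant Ratio]\label{lem:ratio}
Every path $\eta=(x_0,\dots,x_j)$ satisfies $0\le h(\eta)\le1$. If $j\ge2$, then
\begin{equation}\label{eq:ratio}
\frac{p(x_0,\dots,x_j)\;p(x_1,\dots,x_{j-1})}{p(x_0,\dots,x_{j-1})\;p(x_1,\dots,x_j)}\le 1-h(\eta)^2 .
\end{equation}
\end{lemma}
\begin{proof}
See Appendix \ref{app:ratio}.
\end{proof}

\begin{remark}
The algebra behind (\ref{eq:ratio}) is the classical Desnanot--Jacobi identity. What makes it useful here is that, along a stationary random path, the mean logarithm of the left side is a second difference in $j$. The second difference of the entropy of such a path has a known sign, so the two can be combined.
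\end{remark}

\subsection{Tail Distribution of $\sigma$}

The next inequality bounds the tail of the stretch by the size of the spheres of the tree. It does not involve $n$.

\begin{proposition}[Stretch and Volume Growth]\label{prop:local}
For every network and all integers $k\ge2$ and $0\le j\le k$,
\begin{equation}\label{eq:local}
\prob(\sigma\ge k)\le\frac{2(k+4)}{(j+2)(k+2-j)}\,N_j .
\end{equation}
\end{proposition}
\begin{proof}
See Appendix \ref{app:local}.
\end{proof}

\begin{corollary}\label{cor:tail}
For every network and every integer $k\ge2$,
\begin{equation}\label{eq:tail}
\prob(\sigma\ge k)\le\frac{12}{k^2}\sum_{j=0}^kN_j\le\frac{12\,n}{k^2}.
\end{equation}
\end{corollary}
\begin{proof}
With $M=k+4$ we have
\[
\sum_{j=0}^k(j+2)(k+2-j)=\frac{M(M^2-1)}6-2(M-1)\ge\frac{M(M^2-13)}6\ge\frac{Mk^2}6 .
\]
Multiply (\ref{eq:local}) by $(j+2)(k+2-j)$, sum over $j$, and use (\ref{eq:Nsum}).
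\end{proof}

The first inequality in (\ref{eq:tail}) survives in infinite volume. Let $F$ be the uniform spanning forest of $\mathbb Z^d$. It is the weak limit of the uniform spanning trees of any increasing sequence of boxes that exhausts $\mathbb Z^d$ \cite{Pemantle}. We set $d_F=\infty$ between different components.

\begin{corollary}\label{cor:lattice}
If $e$ is a neighbor of the origin in $\mathbb Z^d$ and $k\ge2$, then
\[
\ex\,\#\{y:d_F(0,y)\le k\}\ \ge\ \frac{k^2}{12}\,\prob\big(d_F(0,e)\ge k\big).
\]
\end{corollary}
\begin{proof}
Fix $k$ and apply (\ref{eq:tail}) to a large cube. For $j\le k$, the contribution of a vertex $x$ to the sums in (\ref{eq:sigma}) and (\ref{eq:N}) is bounded and depends only on the tree edges within distance $k$ of $x$. It tends to the corresponding quantity for $F$ as the distance from $x$ to the boundary grows. The vertices within any fixed distance of the boundary form a vanishing fraction of the cube, and $F$ has the symmetries of the lattice.
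\end{proof}

\subsection{Moments of $\sigma$}

Integrating the bound $12n/k^2$ already gives $\ex\sigma=O(\sqrt n)$, but it loses a factor $\log n$ in the second moment. The loss is avoided by charging different values of $k$ to different spheres. This yields our main result.

\begin{proposition}[Mean Square Stretch]\label{prop:moment}
Every network on $n$ vertices satisfies
\begin{equation}\label{eq:main}
\ex\sigma^2\le32\,n,\qquad\text{and hence}\qquad \ex\sigma\le\sqrt{32\,n}.
\end{equation}
\end{proposition}
\begin{proof}
See Appendix \ref{app:moment}.
\end{proof}

\begin{corollary}\label{cor:moments}
Fix $s>0$. The supremum of $\ex\sigma^s$ over networks on $n$ vertices is
\[
\Theta\big(n^{\max\{s/2,\;s-1\}}\big),
\]
with constants depending only on $s$. The same holds for the maximum over connected simple graphs.
\end{corollary}
\begin{proof}
For $s\le2$, Jensen's inequality gives $\ex\sigma^s\le(32n)^{s/2}$. For $s\ge2$, the bound $\sigma\le n$ gives $\ex\sigma^s\le32n^{s-1}$. The complete graph and the cycle provide the matching lower bounds, as computed in Section \ref{sec:examples}.
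\end{proof}

\begin{remark}
The average over edges cannot be dropped. Take a cycle in which one edge has conductance $1$ and the other $n-1$ edges have conductance $n-1$. The light edge is missing from $T$ with probability $1/2$, so its expected stretch is $n/2$.
\end{remark}

\subsection{Cycle Bases, Cuts and Preconditioning}

We now translate (\ref{eq:main}) into the quantities mentioned in the introduction.

\begin{corollary}\label{cor:apps}
Let $T$ be the uniform spanning tree of a connected multigraph with $n$ vertices and $m$ edges, and let $g=m-n+1$.
\begin{enumerate}
\item The expected total length of the $g$ fundamental cycles is at most $g+\sqrt{32\,gmn}$.
\item The fundamental cut of a uniformly chosen edge of $T$ has expected size at most $m\sqrt{32n}/(n-1)$.
\item If $\Delta_T^+$ is the pseudoinverse of the Laplacian of $T$ with unit edge weights, then $\ex\tr(\Delta\Delta_T^+)\le m\sqrt{32n}$.
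\end{enumerate}
\end{corollary}
\begin{proof}
Write $d_T(e)$ for the stretch of the edge $e$. The cycles have total length $g+\sum_{e\notin T}d_T(e)\le g+(g\sum_e d_T(e)^2)^{1/2}$, and $\ex\sum_e d_T(e)^2=m\,\ex\sigma^2$. An edge $e$ crosses exactly $d_T(e)$ of the $n-1$ fundamental cuts, so their sizes add up to $\sum_e d_T(e)$. This sum has mean $m\,\ex\sigma$, and it equals $\tr(\Delta\Delta_T^+)$ by \cite[Theorem 2.1]{SW}.
\end{proof}

\section{Solvable Examples}
\label{sec:examples}

To see how much the bounds lose, we compare them with graphs on which (\ref{eq:p}) can be summed explicitly.

On the complete graph, a set $A$ of $j+1$ vertices has $D(A)=(j+1)n^{n-j-2}$. Every path of length $j$ therefore has $p(\eta)=(j+1)n^{-j}$. Two given vertices are joined by $\prod_{i=2}^j(n-i)$ such paths, and we recover the classical law \cite{MM}
\begin{equation}
\prob(\sigma\ge k)=\prod_{i=2}^k\Big(1-\frac in\Big).
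\end{equation}
It follows that $\prob(\sigma\ge t\sqrt n)\to e^{-t^2/2}$, that $\ex\sigma\sim\sqrt{\pi n/2}$, and that $\ex\sigma^2\sim2n$. Thus the first bound in (\ref{eq:main}) is asymptotically within a factor $16$ of the best possible.

On the cycle, $\sigma=n-1$ with probability $1/n$, and otherwise $\sigma=1$. Hence $\ex\sigma^s\ge(n-1)^s/n$. In particular, the second moment is the highest one for which the complete graph gives the worst-case order.

These two graphs attain the order of (\ref{eq:tail}) at $k\asymp\sqrt n$ and at $k\asymp n$. The scales in between are covered by necklaces of $q$ cliques, each with $r^2$ vertices.

\begin{proposition}[Sharpness of the Tail]\label{prop:necklace}
Let $q\ge2$ be an integer and let $r$ be a positive multiple of $8$. There is a multigraph on $n=q(r^2+1)$ vertices for which
\[
\prob(\sigma\ge k)\ge2^{-18}\,\frac n{k^2}\qquad\text{at } k=\frac{qr}{32}.
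\]
\end{proposition}
\begin{proof}
See Appendix \ref{app:necklace}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that the worst-case expected average stretch of the uniform spanning tree is $\Theta(\sqrt n)$, and we have found the worst-case order of all moments and of the tail. The bounds need no assumption on degrees, conductances or expansion. They follow from a single local inequality between the stretch and the volume growth of the tree. We have not determined the optimal constant in the bound on $\ex\sigma^2/n$, which lies between $2$ and $32$. It would be interesting to know whether the complete graph is asymptotically extremal.

\appendices

\section{Proof of Lemma \ref{lem:ratio}}
\label{app:ratio}

If $j=0$, then $p(\eta)=1$ and $\kappa(\eta)=c(x_0)$, so $h(\eta)=1$. Let $j\ge1$, and write $a=x_0$, $b=x_j$, $A=\{x_0,\dots,x_j\}$ and $B=V\setminus A$. Consider the Schur complement
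\begin{equation}
\Lambda=\Delta_{AA}-\Delta_{AB}\Delta_{BB}^{-1}\Delta_{BA},
\end{equation}
with $\Lambda=\Delta$ if $B$ is empty. It is positive semidefinite because $\Delta$ is. Moreover $\Lambda(x,x)\le c(x)$ for $x\in A$, because the subtracted matrix is positive semidefinite.

We first identify the closing weight with an entry of $\Lambda$. Condition on the event that $T$ contains $\eta$. The remaining edges form a random forest with one vertex of $A$, the root, in each component, and each such forest has probability proportional to its weight. The path $T[a,y]$ begins with $\eta$ exactly when the root of $y$ is $b$. Call the conditional probability of this event $f(y)$.

By Wilson's algorithm \cite{Wilson}, \cite[Ch.~4]{LP}, the root of $y$ is distributed as the first vertex of $A$ visited by the random walk from $y$ with transition probabilities $c(x,x')/c(x)$. Hence $f$ equals the indicator of $b$ on $A$, and $\Delta f=0$ on $B$. Eliminating the values of $f$ on $B$ gives $(\Delta f)(a)=\Lambda(a,b)$. Since $f(a)=0$, we obtain
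\begin{equation}\label{eq:H}
\frac{\kappa(\eta)}{p(\eta)}=\sum_yc(a,y)f(y)=-(\Delta f)(a)=-\Lambda(a,b).
\end{equation}
As $\Lambda(a,b)^2\le\Lambda(a,a)\Lambda(b,b)\le c(a)c(b)$, this proves $0\le h(\eta)\le1$.

Now let $j\ge2$. The Schur determinant formula gives
\begin{align*}
D(A\setminus\{a\})&=D(A)\,\Lambda(a,a),\\
D(A\setminus\{b\})&=D(A)\,\Lambda(b,b),\\
D(A\setminus\{a,b\})&=D(A)\big[\Lambda(a,a)\Lambda(b,b)-\Lambda(a,b)^2\big].
\end{align*}
Insert (\ref{eq:p}) in the left side of (\ref{eq:ratio}). The factors $w$ and $\tau$ cancel, and what remains is
\[
\frac{D(A)\,D(A\setminus\{a,b\})}{D(A\setminus\{b\})\,D(A\setminus\{a\})}
=1-\frac{\Lambda(a,b)^2}{\Lambda(a,a)\Lambda(b,b)}
\le1-\frac{\Lambda(a,b)^2}{c(a)c(b)}.
\]
By (\ref{eq:H}), the last expression is $1-h(\eta)^2$. \qed

\section{Proof of Proposition \ref{prop:local}}
\label{app:local}

Fix $k\ge2$. We may assume that $\prob(\sigma\ge k)>0$.

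We begin by turning the long fundamental cycles into a stationary sequence. Let $\mathcal C$ be the set of paths $\zeta=(z_0,\dots,z_l)$ with $l\ge k$ and $c(z_l,z_0)>0$. These are the cycles with at least $k+1$ vertices, equipped with a starting point and a direction. Give $\zeta$ the weight
\begin{equation}\label{eq:omega}
\omega(\zeta)=c(z_l,z_0)\,p(\zeta)=\frac{D(\{z_0,\dots,z_l\})}{\tau}\;c(z_l,z_0)\prod_{i=1}^lc(z_{i-1},z_i).
\end{equation}
The tree contains $\zeta$ exactly when $T[z_0,z_l]=\zeta$. By (\ref{eq:sigma}), the total weight is therefore
\begin{equation}\label{eq:Z}
Z=\sum_{\zeta\in\mathcal C}\omega(\zeta)=2m\,\prob(\sigma\ge k).
\end{equation}
Sample $\zeta$ with probability $\omega(\zeta)/Z$, and repeat it periodically to obtain a sequence $X_0,X_1,\dots$ of vertices. Both $\mathcal C$ and the last expression in (\ref{eq:omega}) are invariant under cyclic rotation. Hence this sequence is stationary. Any $k+1$ consecutive terms form a path.

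For $0\le j\le k$, let $Y_j=(X_0,\dots,X_j)$, and let $\nu_j$ be the law of $Y_j$. For a path $\eta=(x_0,\dots,x_j)$ we have
\begin{equation}\label{eq:nu}
Z\nu_j(\eta)=\sum_yc(x_0,y)\,\prob\big(T[x_0,y]\text{ begins with }\eta,\ d_T(x_0,y)\ge k\big)\le\kappa(\eta).
\end{equation}
The quantity that we will track is
\begin{equation}\label{eq:u}
u_j=\ex\log\frac{Z\,\nu_j(Y_j)}{p(Y_j)\sqrt{c(X_0)c(X_j)}},\qquad 0\le j\le k .
\end{equation}
It is finite, since $Y_j$ takes finitely many values and all factors are positive on them. By (\ref{eq:nu}) and Lemma \ref{lem:ratio},
\begin{equation}\label{eq:uh}
u_j\le\ex\log h(Y_j)\le0 .
\end{equation}

\begin{lemma}[Second Difference of $u_j$]\label{lem:second}
For $1\le j\le k-1$,
\begin{equation}\label{eq:liouville}
u_{j+1}-2u_j+u_{j-1}\ge e^{2u_{j+1}} .
\end{equation}
\end{lemma}
\begin{proof}
Let $\Ent$ denote Shannon entropy, and put $S_j=\Ent(Y_j)$ and $P_j=\ex\log p(Y_j)$. Since $X_j$ has the same law as $X_0$,
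\begin{equation}\label{eq:split}
u_j=\log Z-\ex\log c(X_0)-S_j-P_j .
\end{equation}
The first two terms do not depend on $j$. By stationarity, and because conditioning does not increase entropy,
\begin{equation}\label{eq:S}
S_{j+1}-2S_j+S_{j-1}=\Ent(X_{j+1}\mid X_0,\dots,X_j)-\Ent(X_{j+1}\mid X_1,\dots,X_j)\le0 .
\end{equation}
Stationarity also gives $\ex\log p(X_1,\dots,X_{j+1})=P_j$ and $\ex\log p(X_1,\dots,X_j)=P_{j-1}$. Apply (\ref{eq:ratio}) to $Y_{j+1}$, take logarithms and average. This yields
\begin{equation}\label{eq:P}
P_{j+1}-2P_j+P_{j-1}\le\ex\log\big(1-h(Y_{j+1})^2\big)\le-\ex\big[h(Y_{j+1})^2\big]\le-e^{2u_{j+1}},
\end{equation}
where the last step uses Jensen's inequality and (\ref{eq:uh}). Combining (\ref{eq:split}), (\ref{eq:S}) and (\ref{eq:P}) proves the claim.
\end{proof}

The next lemma is a discrete version of the barrier argument of Keller \cite{Keller} and Osserman \cite{Osserman}. One extra step is needed because the right side of (\ref{eq:liouville}) is evaluated at $j+1$.

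\begin{lemma}[Barrier]\label{lem:barrier}
Suppose that real numbers $u_0,\dots,u_k$ satisfy $u_0\le0$, $u_k\le0$ and (\ref{eq:liouville}) for $1\le j\le k-1$. Then for $0\le j\le k$,
\begin{equation}\label{eq:barrier}
e^{u_j}\le\frac2{j+2}+\frac2{k+2-j}=\frac{2(k+4)}{(j+2)(k+2-j)} .
\end{equation}
\end{lemma}
\begin{proof}
Let $v_j$ be the logarithm of the right side of (\ref{eq:barrier}). Suppose that $u-v$ has a positive maximum, attained at $j$. Since $v_0=v_k>0$, we have $1\le j\le k-1$. Thus $J=j+2$ and $I=k+2-j$ are both at least $3$.

At a maximum the second difference of $u-v$ is nonpositive. Using $-\log(1-t)\le t/(1-t)$, we get
\begin{equation}\label{eq:upper}
e^{2u_{j+1}}\le v_{j+1}-2v_j+v_{j-1}
=-\log\Big(1-\frac1{I^2}\Big)-\log\Big(1-\frac1{J^2}\Big)
\le\frac98\Big(\frac1{I^2}+\frac1{J^2}\Big).
\end{equation}
On the other hand, the choice of $j$ gives $u_j>v_j$ and $u_j-u_{j-1}\ge v_j-v_{j-1}$. By (\ref{eq:liouville}),
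\[
u_{j+1}\ge u_j+(u_j-u_{j-1})>v_j+(v_j-v_{j-1}).
\]
Consequently
\[
e^{u_{j+1}}>2\Big(\frac1I+\frac1J\Big)\frac{(I+1)(J-1)}{IJ}\ge\frac43\Big(\frac1I+\frac1J\Big).
\]
Since $16/9>9/8$, the square of this inequality contradicts (\ref{eq:upper}).
\end{proof}

It remains to bound $u_j$ from below. Jensen's inequality applied to (\ref{eq:u}) gives
\begin{equation}\label{eq:jensen}
e^{-u_j}\le\ex\,\frac{p(Y_j)\sqrt{c(X_0)c(X_j)}}{Z\,\nu_j(Y_j)}
\le\frac1Z\sum_{\eta=(x_0,\dots,x_j)}p(\eta)\sqrt{c(x_0)c(x_j)} ,
\end{equation}
where the sum runs over all paths of length $j$. For fixed endpoints $x,y$, the probabilities $p(\eta)$ add up to $\prob(d_T(x,y)=j)$. The sum in (\ref{eq:jensen}) is therefore $2mN_j$. By (\ref{eq:Z}) we conclude that
\[
\prob(\sigma\ge k)\le e^{u_j}N_j .
\]
Lemma \ref{lem:barrier} applies because of (\ref{eq:uh}) and Lemma \ref{lem:second}, and it turns this inequality into (\ref{eq:local}). \qed

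\section{Proof of Proposition \ref{prop:moment}}
\label{app:moment}

Taking $k=2j$ in (\ref{eq:local}) gives
\[
\prob(\sigma\ge2j)\le\frac{4N_j}{j+2},\qquad j\ge1 .
\]
Every positive integer $\sigma$ satisfies
\[
\sigma^2\le\big(2\lfloor\sigma/2\rfloor+1\big)^2=1+\sum_{j\ge1}8j\,\mathbf 1\{\sigma\ge2j\}.
\]
Taking expectations, and using $N_0=1$ together with (\ref{eq:Nsum}), we obtain
\[
\ex\sigma^2\le1+32\sum_{j\ge1}N_j\le1+32(n-1)\le32n .
\]
The bound on $\ex\sigma$ follows from the Cauchy--Schwarz inequality. \qed

\section{Proof of Proposition \ref{prop:necklace}}
\label{app:necklace}

Let $b=r^2$. A bead is a clique on $b$ vertices with unit conductances, together with two terminals. Each terminal is joined to every clique vertex with conductance $r$. Arrange $q$ beads in a ring, identifying the second terminal of each bead with the first terminal of the next. Then $n=q(b+1)$ and
\[
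m=q\Big(\frac{b(b-1)}2+2rb\Big)\le qb^2 .
\]

Consider first a single bead. If $A$ consists of both terminals and $j$ clique vertices, then $D(A)=(b+2r)^{b-j-1}(2r+j)$. In particular, the two-component forests that separate the terminals have total weight $\phi=2r(b+2r)^{b-1}$. For $1\le j\le b$, the terminals are joined by $b(b-1)\cdots(b-j+1)$ paths with $j$ interior vertices, and each has $w=r^2$. The sum of $wD$ over these paths equals $\tau_0(Q_j-Q_{j+1})$, where
\[
\tau_0=r^2b\,(b+2r)^{b-1},\qquad Q_j=\prod_{i=1}^{j-1}\frac{b-i}{b+2r}.
\]
Since $Q_1=1$ and $Q_{b+1}=0$, equation (\ref{eq:p}) shows that $\tau_0$ is the total weight of the spanning trees of the bead.

A spanning tree of the ring separates the terminals within exactly one bead and restricts to a spanning tree of each other bead. Hence $\tau=q\phi\tau_0^{q-1}$. Now consider the cycles $C$ that go around the ring, taken without starting point or direction, with the weights $\omega(C)$ of (\ref{eq:omega}). They contain all terminals, so $D$ factorizes over the beads. Their total weight is thus
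\[
\frac{\tau_0^q}{\tau}=\frac{rb}{2q}.
\]
Under the normalized weights, the numbers $j_1,\dots,j_q$ of clique vertices used in the beads are independent, with $\prob(j_i\ge j)=Q_j$.

We have
\[
1-Q_{r/8}\le\sum_{i=1}^{r/8-1}\frac{2r+i}{b+2r}\le\frac r8\cdot\frac{3r}{r^2}=\frac38 .
\]
By Markov's inequality, with probability at least $1/2$ fewer than $3q/4$ beads have $j_i<r/8$. On this event the number of vertices of the cycle satisfies $|C|\ge q+qr/32\ge k+1$.

For each edge $e$ of a cycle $C$, the probability that $e$ is the sampled edge and that $T$ contains $C\setminus e$ is $\omega(C)/m$. These events are disjoint for distinct pairs $(C,e)$, and on each of them $\sigma=|C|-1$. Therefore
\[
\prob(\sigma\ge k)\ge\frac1m\sum_{C:\,|C|\ge k+1}|C|\,\omega(C)\ge\frac1{qb^2}\cdot\frac{qr}{32}\cdot\frac{rb}{4q}=\frac1{128\,q}.
\]
Finally, $n/k^2=1024(b+1)/(qb)\le2048/q$, which gives the stated bound. \qed

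\end{document}
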